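\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Non-separating out-branchings that keep almost all of the arc-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An out-branching of a digraph is {\bf non-separating} if the arcs outside it
form a strongly connected spanning subdigraph. We ask how much arc-connectivity
these remaining arcs can have. We prove that every $k$-arc-strong digraph of
independence number $\alpha$ has a strong spanning subdigraph, and hence an
out-branching with any prescribed root, whose deletion leaves arc-connectivity
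$k-O(\sqrt{k}\log (2k\alpha))$. So only $o(k)$ is lost whenever
$\log\alpha=o(\sqrt k)$, and in particular for all digraphs of order $n$ with
$k\gg\log^2 n$. In this range we obtain the directed analogue of Pritchard's
conjecture on removable spanning trees, which was recently proved for
undirected graphs. This holds although digraphs need not have thin
out-branchings. Our main tool is an extension of Mader's theorem on removable
paths.\\
{\bf Keywords:} non-separating branching; arc-connectivity; independence
number; splitting off; thin tree.
\end{abstract}

\section{Introduction}

An {\bf out-branching} $B^+_s$ of a digraph $D$ is a spanning tree of $D$ whose
arcs are all directed away from the vertex $s$, its {\bf root}. In an
{\bf in-branching} $B^-_s$ they are all directed towards $s$. An out-branching
$B^+_s$ is {\bf non-separating} if $D\sm A(B^+_s)$ is strong. We write
$\lambda(D)$ for the arc-connectivity of $D$ and $\alpha(D)$ for its
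independence number. As long as only paths \emph{from} the root matter, the
cost of deleting an out-branching is known exactly.

\begin{theorem}[Edmonds]\cite{edmonds}\label{thm:edmonds}
If every non-empty set of vertices avoiding $s$ is entered by at least $k$ arcs
of $D$, then $D$ has $k$ arc-disjoint out-branchings rooted at $s$.
\end{theorem}

Protecting the paths \emph{to} the root as well is much harder. This is the
subject of two conjectures, due to Thomassen and to Bang-Jensen and Yeo.

\begin{conjecture}\cite{thomassen}\label{conj:T}
For some constant $K$, every $K$-arc-strong digraph has an out-branching and an
in-branching which are arc-disjoint and have prescribed roots.
\end{conjecture}

\begin{conjecture}\cite{BY}\label{conj:BY}
For some constant $K$, every $K$-arc-strong digraph has two arc-disjoint strong
spanning subdigraphs.
\end{conjecture}

The literature on these conjectures deals with special classes, among them
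semicomplete digraphs \cite{BY}, split digraphs \cite{BW} and large digraphs in
which each vertex has boundedly many non-neighbours \cite{ZBG}. Bang-Jensen,
Bessy, Havet and Yeo \cite{BBHY} found arc-disjoint in- and out-branchings in
all 2-arc-strong digraphs with $\alpha\le2$. Our starting point is the
following result of Bang-Jensen, Bessy and Yeo.

\begin{theorem}\cite{BBY}
If $\alpha(D)\le2\le\lambda(D)$ and all in-degrees of $D$ are at least $5$,
then $D$ has a non-separating out-branching.
\end{theorem}

For undirected graphs, the mere existence of a non-separating spanning tree is
settled by the tree-packing theorem of Nash-Williams and Tutte. There the real
question has been how much connectivity survives. Tree packing keeps about
half. Pritchard \cite{pritchard}, following a question in \cite{BY},
conjectured that every $k$-edge-connected graph has a spanning tree whose
deletion leaves a $(k-o(k))$-edge-connected graph. For $n$-vertex graphs with
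$k\gg\log n/\log\log n$ this follows from the thin trees of Asadpour, Goemans,
M\k{a}dry, Oveis Gharan and Saberi \cite{AGMOS}. The full conjecture was proved
in 2026, both as a consequence of the strong thin tree theorem \cite{openai}
and directly by Klein, Olver and Yeoh \cite{KOY}.

These proofs do not carry over to digraphs. A digraph can have exponentially
many minimum cuts, and it need not have a thin out-branching at all
(Proposition~\ref{prop:nothin}). The closest directed results that we know in
the literature control either a single path or the cuts around single vertices.
Mader \cite{mader81} proved that any two vertices of a $k$-arc-strong digraph
are joined by a path whose deletion leaves a $(k-1)$-arc-strong digraph.
Bansal, Khandekar and Nagarajan \cite{BKN} found out-branchings with almost
optimal out-degrees.

Our main result controls all cuts of an arbitrary digraph. Throughout the paper
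$c=6\cdot10^4$. We have not tried to optimize this constant.

\begin{theorem}\label{thm:main}
Let $D$ be a $k$-arc-strong digraph on $n$ vertices, where $k\ge1$, and let
$N=\min\{n,4k\alpha(D)\}$. Then $D$ has a strong spanning subdigraph $H$ such
that
\[\lambda(D\sm A(H))\ \ge\ k-c\sqrt k\,\ln N .\]
In particular, for every vertex $s$ there is an out-branching $B^+_s$ with
$\lambda(D\sm A(B^+_s))\ge k-c\sqrt k\ln N$.
\end{theorem}

Thus the directed form of Pritchard's conjecture holds, even for strong
spanning subdigraphs, whenever $\alpha(D)\le 2^{o(\sqrt k)}$. We have not been
able to remove this restriction on $\alpha(D)$. The theorem can be iterated.

\begin{corollary}\label{cor:many}
Let $D$ be $k$-arc-strong and let $t$ be a positive integer such that
$\ell=k-2tc\sqrt k\ln(4k\alpha(D))>0$. Then $A(D)$ can be partitioned into $t$
strong spanning subdigraphs and one spanning subdigraph of arc-connectivity at
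least $\ell$.
\end{corollary}

As a by-product, arc-connectivity $O(\log^2(2\alpha))$ forces a non-separating
out-branching at every root, as well as the conclusions of
Conjectures~\ref{conj:T} and~\ref{conj:BY}, in all digraphs of independence
number at most $\alpha$.

The proof reduces the number of initial components of $H$ in logarithmically
many rounds, in the manner of Bor\r{u}vka's algorithm. In each round we delete
one path for each of a constant fraction of the components, and the loss must
not depend on the number of paths. Section~\ref{sec:prelim} collects the tools.
In Section~\ref{sec:ears} we extend Mader's theorem and use the extension to
turn about $\sqrt k$ candidate paths per component into single arcs. In
Section~\ref{sec:arcs} we choose among these arcs. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} contains open
problems.

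\section{Terminology and Preliminaries}\label{sec:prelim}

We follow \cite{BG}. Digraphs have at least two vertices and no loops, and
parallel arcs are allowed. Paths, cycles and trails are directed. A set $X$
{\bf splits} a set $M$ if both $M\cap X$ and $M\sm X$ are non-empty. Two sets
$X,Y\subseteq V$ {\bf cross} if $X$ splits both $Y$ and $V\sm Y$.

Let $D=(V,A)$ have non-negative arc weights $w$. We write $w^+(X)$ and $w^-(X)$
for the weight of the arcs leaving and entering $X$. For disjoint sets $X,Y$ we
write $w(X,Y)$ for the weight of the arcs between them, in either direction.
When all weights are $1$ we write $d$ for $w$. Counting arcs gives
\begin{align}
w^+(X)+w^+(Y)&=w^+(X\cap Y)+w^+(X\cup Y)+w(X\sm Y,Y\sm X),\label{eq:sub}\\
w^+(X)+w^-(Y)&=w^+(X\sm Y)+w^-(Y\sm X)+w(X\cap Y,V\sm(X\cup Y)),\label{eq:pos}
\end{align}
and \eqref{eq:sub} also holds for $w^-$.

To {\bf split off} a trail $P$ from $x$ to $y$ is to delete its arcs and, if
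$x\ne y$, to add a new arc $xy$. We denote the result by $D_P$. This operation
does not increase $d^+(X)$ for any $X$. If $d^+(v)=d^-(v)$, a {\bf complete
splitting} at $v$ pairs the arcs entering $v$ with those leaving $v$, splits
off all the pairs and deletes $v$. A path or cycle of the resulting digraph
{\bf lifts} to a trail of $D$ when each new arc is replaced by its pair.

\subsection{Thin subgraphs}

A set of edges or arcs is {\bf $\eta$-thin} if it contains at most an $\eta$
fraction of every cut. High arc-connectivity does not give an $\eta$-thin
out-branching for any $\eta<1$.

\begin{proposition}\label{prop:nothin}
For all $k,\ell\ge1$ there is a $k$-arc-strong digraph in which every
out-branching contains at least $\ell$ of the arcs leaving some set $Y$ with
$d^+(Y)=k+\ell$.
\end{proposition}

\begin{proof}
Take vertices $z,z'$, $b_i$ and $a_{ij}$ for $i\in[\ell+1]$ and $j\in[k]$. Add
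$k$ parallel copies of each of the arcs $zz'$, $z'a_{ij}$, $a_{ij}z$ and
$b_iz$, and one copy of each arc $a_{ij}b_i$. Every vertex other than $z$ has
$k$ arc-disjoint paths to $z$ and $k$ from $z$. An out-branching contains
$\ell$ arcs of the form $a_{ij}b_i$. Let $Y$ consist of their tails and $z$.
\end{proof}

We shall nevertheless use thin sets in an auxiliary undirected graph. They come
from the theorem of Marcus, Spielman and Srivastava.

\begin{theorem}\cite[Corollary 1.5]{MSS}\label{thm:MSS}
Let $u_1,\dots,u_m$ be vectors with $\sum_iu_iu_i^*=I$ and
$\|u_i\|^2\le\delta$ for all $i$. For every positive integer $h$, the set $[m]$
can be partitioned into $h$ classes such that
$\|\sum_{i\in J}u_iu_i^*\|\le(1/\sqrt h+\sqrt\delta)^2$ for every class $J$.
\end{theorem}

The following consequence is standard; compare Harvey and Olver \cite{HO}.

\begin{lemma}\label{lem:thin}
Let $h$ be a positive integer. Every loopless multigraph with $b$ vertices and
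at least $bh/2$ edges has a $(9/h)$-thin set of at least $b/4$ edges.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the Laplacian, viewed as an operator on its range. For an edge
$e=xy$ put $u_e=\Lambda^{-1/2}(\chi_x-\chi_y)$. Then $\sum u_eu_e^*=I$ and
$\sum\|u_e\|^2<b$. So at least $bh/4$ edges satisfy $\|u_e\|^2\le4/h$, and we
call these short. Replace each other vector $u_e$ by $j$ copies of
$u_e/\sqrt j$, for a large $j$, and apply Theorem~\ref{thm:MSS} with
$\delta=4/h$. Some class contains at least $b/4$ short edges, and the Laplacian
$\Lambda'$ of these edges satisfies $\Lambda'\preceq(9/h)\Lambda$. Evaluating
both forms on characteristic vectors of vertex sets proves the lemma.
\end{proof}

\subsection{Chains of minimum cuts}

The next lemma is obtained by the usual uncrossing technique. The {\bf shell}
of a chain $Y_1\subset\dots\subset Y_q$ is the set $Y_q\sm Y_1$.

\begin{lemma}\label{lem:chains}
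Let $D$ be $\mu$-arc-strong with $\mu\ge1$, and call $Y$ tight if $d^+(Y)=\mu$.
Suppose that there are at most $\nu$ pairwise disjoint tight sets, and at most
$\nu$ tight sets with pairwise disjoint complements. Let $r\in V$. Then there
are families $\mathcal L_0$ and $\mathcal L_1$ of tight sets, respectively
avoiding and containing $r$, with the following properties.
\begin{description}
\item[(a)] Every arc which leaves a tight set leaves a member of
$\mathcal L_0\cup\mathcal L_1$.
\item[(b)] Each $\mathcal L_i$ can be partitioned into at most $2\nu$ chains
with pairwise disjoint shells, such that no member of one of these chains
splits the shell of another.
\end{description}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a maximal family of pairwise non-crossing tight sets.
Divide it into $\mathcal L_0$ and $\mathcal L_1$ according to the position of
$r$.

Suppose that the arc $e$ violates (a). Among the tight sets which $e$ leaves,
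choose $Z$ crossing the fewest members of $\mathcal L$. By maximality $Z$
crosses some $Y\in\mathcal L$. By \eqref{eq:sub}, both $Z\cap Y$ and $Z\cup Y$
are tight and there is no arc between $Z\sm Y$ and $Y\sm Z$. Hence $e$ leaves
$Z\cap Y$ or $Z\cup Y$. Neither set crosses $Y$. Moreover, a member $W$ of
$\mathcal L$ which crosses one of them also crosses $Z$. Indeed, after
complementing $W$ if necessary, we have $W\subseteq Y$ or $W\cap Y=\emptyset$.
In both cases $Z$ must split $W$, and $Z$ splits $V\sm W$ because it crosses
$Y$. This contradicts the choice of $Z$.

The family $\mathcal L_0$ is laminar and has at most $\nu$ minimal members. Put
two members in the same class if they contain the same minimal members. This
gives at most $2\nu$ classes, and each is a chain. If
$Y_1\subset\dots\subset Y_q$ is a class, then a member of another class is
disjoint from $Y_q$, contains $Y_q$, or is contained in $Y_1$. This implies (b)
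for $\mathcal L_0$. For $\mathcal L_1$, apply the same argument to the
complements of its members.
\end{proof}

\section{Splitting off ears}\label{sec:ears}

Let $\lambda\ge1$ be an integer and let $R$ be a non-empty set of vertices of
$D=(V,A)$. Put $\rho_R(X)=\lambda$ if $X$ splits $R$, and $\rho_R(X)=\lambda+1$
otherwise. The indicator of splitting $R$ is symmetric and submodular, so
\begin{equation}\label{eq:rho}
\rho_R(X)+\rho_R(Y)\le
\min\{\rho_R(X\cap Y)+\rho_R(X\cup Y),\ \rho_R(X\sm Y)+\rho_R(Y\sm X)\}.
\end{equation}
The pair $(D,R)$ is {\bf $\lambda$-good} if $d^+(X)\ge\rho_R(X)$ for every
non-empty proper subset $X$ of $V$. Equivalently, $D$ is $\lambda$-arc-strong
and every non-empty subset of $V\sm R$ has in- and out-degree at least
$\lambda+1$. An {\bf $R$-ear} is a path, or a cycle regarded as starting and
ending at one of its vertices, whose ends lie in $R$ and whose other vertices
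do not.

\begin{theorem}\label{thm:ear}
Let $(D,R)$ be $\lambda$-good and let $e$ be an arc with head $s\in R$.
\begin{description}
\item[(a)] There is an $R$-ear $P$ with last arc $e$ such that $D_P$ is
$\lambda$-arc-strong.
\item[(b)] If $R=\{s\}$ and $\min\{d^+(s),d^-(s)\}=\lambda+1$, then any arc $f$
leaving $s$ can be prescribed as the first arc of $P$.
\end{description}
\end{theorem}

For $|R|=1$, part (a) is essentially Mader's theorem \cite{mader81}. What we
gain from a general $R$ is that the cuts splitting $R$ need no spare arcs. This
will let us apply the theorem in any number of disjoint places at a total cost
of one. We first adapt two other results of Mader, namely his splitting theorem
\cite{mader82}, for which we follow Frank's proof \cite{frank}, and his theorem
on degrees in minimally $k$-arc-strong digraphs \cite{mader74}.

\begin{lemma}\label{lem:split}
Let $|V|\ge3$, let $d^+(v)=d^-(v)$ and let $\emptyset\ne R\subseteq V-v$.
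Suppose that $d^+(X),d^-(X)\ge\rho_R(X)$ for every non-empty proper subset $X$
of $V-v$. Then some complete splitting at $v$ gives a digraph $D'$ such that
$(D',R)$ is $\lambda$-good.
\end{lemma}

\begin{proof}
It suffices to split off one pair while preserving the hypothesis. Call a
non-empty proper subset $X$ of $V-v$ out-tight if $d^+(X)=\rho_R(X)$, in-tight
if $d^-(X)=\rho_R(X)$, and tight in either case. Fix an arc $vy$. We can split
off $xv,vy$ unless some tight set contains both $x$ and $y$.

Let $X$ and $Y$ be incomparable tight sets containing $y$. By \eqref{eq:pos},
\eqref{eq:rho} and the presence of the arc $vy$, it is impossible that one is
out-tight and the other in-tight. If $X\cup Y=V-v$, then $d^+(v)=d^-(v)$ gives
\[d^\pm(X)+d^\pm(Y)=d^\mp(Y\sm X)+d^\mp(X\sm Y)+d(X\cap Y,\{v\}),\]
which again contradicts \eqref{eq:rho}. So $X\cup Y\ne V-v$, and $X\cup Y$ is
tight by \eqref{eq:sub} and \eqref{eq:rho}.

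We may therefore assume that there is a unique maximal tight set $M$ containing
$y$, and that it contains all in-neighbours of $v$. Then $M'=(V-v)\sm M$
satisfies $d^+(M')<d^-(M)$ and $d^-(M')<d^+(M)$. As $\rho_R(M')=\rho_R(M)$,
this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:balanced}
Let $(D,R)$ be $\lambda$-good and let $s\in R$. Call an arc $a$ essential if
$(D\sm\{a\},R)$ is not $\lambda$-good. Suppose that all arcs are essential,
except possibly one entering $s$ and one leaving $s$. Then $d^+(v)=d^-(v)$ for
some $v\ne s$.
\end{lemma}

\begin{proof}
Otherwise $V-s$ is the union of $V^+=\{v\ne s:d^+(v)>d^-(v)\}$ and
$V^-=\{v\ne s:d^+(v)<d^-(v)\}$. Call a non-empty set $X\subseteq V-s$ out-tight
if $d^+(X)=\rho_R(X)$ and in-tight if $d^-(X)=\rho_R(X)$. An essential arc
leaves an out-tight set or enters an in-tight set.

We claim that out-tight sets avoid $V^+$ and in-tight sets avoid $V^-$. Let $X$
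be a smallest counterexample. By symmetry we may assume that $X$ is out-tight
and that $X^+=X\cap V^+$ is non-empty. Since
\[d^+(X^+)>d^-(X^+)\ge\rho_R(X^+)\ge\rho_R(X)=d^+(X),\]
there is an arc $xy$ from $X^+$ to $X\cap V^-$, and this arc is essential. If
it leaves an out-tight set $Y$, then $X\cap Y$ is out-tight by \eqref{eq:sub}
and \eqref{eq:rho}. If it enters an in-tight set $Y$, then $Y\not\subseteq X$
by the choice of $X$, so $X\sm Y$ is out-tight by \eqref{eq:pos} and
\eqref{eq:rho}. In both cases we have an out-tight subset of $X-y$ containing
$x$. This contradiction proves the claim.

If $V^+\ne\emptyset$, then at least two arcs leave $V^+$. By the claim none of
them is essential, and none has tail $s$. This contradicts the hypothesis. The
case $V^-\ne\emptyset$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ear}]
We prove (a) and (b) together, by induction first on $|V|$ and then on $|A|$.
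Both are clear if the tail of $e$ is in $R$ or if $|V|=2$, so assume that
neither holds. We may also assume that all arcs other than $e$ (and $f$ in (b))
are essential. By Lemma~\ref{lem:balanced}, some $v\ne s$ has $d^+(v)=d^-(v)$.
We use the following observation repeatedly.
\begin{quote}
$(*)$ A digraph on $V$ is $\lambda$-arc-strong if $d^+(v),d^-(v)\ge\lambda$ and
a $\lambda$-arc-strong digraph on $V-v$ can be obtained from it by deletions
and by splitting off trails.
\end{quote}

\emph{Case 1. $v\notin R$.}
Let $D'$ be given by Lemma~\ref{lem:split}. In the situation of (b) no arc $sv$
is paired with an arc $vs$, since this would lower both degrees of $s$. In the
situation of (a), if $e$ is paired with an arc $sv$, then by $(*)$ these two
arcs form the required ear. So we may assume that $e$ (and $f$) correspond to
arcs $e'$ (and $f'$) of $D'$. By induction there is an $R$-ear $P'$ of $D'$,
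ending with $e'$ (and starting with $f'$), such that $D'_{P'}$ is
$\lambda$-arc-strong. Lift $P'$ to a trail of $D$ and discard the part between
its first and last visits to $v$, if any. This gives an $R$-ear $P$ with the
required end arcs. In $D_P$ both degrees of $v$ are at least $\lambda$, and
$D'_{P'}$ can be obtained from $D_P$. So we are done by $(*)$.

In the remaining cases $v\in R$, so we only have to prove (a).

\emph{Case 2. Some $Z\subseteq V-s$ with $|Z|,|V\sm Z|\ge2$ has in- or
out-degree $\lambda$.}
Obtain $D^1$ by contracting $Z$ to a vertex $z_1$, and $D^2$ by contracting
$V\sm Z$ to a vertex $z_2$. They are $\lambda$-good with respect to
$(R\sm Z)+z_1$ and $(R\cap Z)+z_2$ respectively. Apply induction to $D^1$ and
$e$, obtaining an ear $P_1$. If $P_1$ does not start at $z_1$, put $P=P_1$.
Otherwise its first arc $e_2$ leaves $Z$ in $D$. Apply induction to $D^2$ and
$e_2$, obtaining an ear $P_2$. This ear is not a cycle, because $z_2$ has in-
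or out-degree $\lambda$. So it starts in $R\cap Z$, and $P=P_2\cup P_1$ is an
$R$-ear of $D$.

In either case $Z$ has the same degrees in $D_P$ as in $D$, and contracting $Z$
or $V\sm Z$ in $D_P$ gives a $\lambda$-arc-strong digraph. Hence every
non-empty proper set which does not cross $Z$ has out-degree at least $\lambda$
in $D_P$. Choose $Z'\in\{Z,V\sm Z\}$ with out-degree $\lambda$. If $X$ crosses
$Z$, then \eqref{eq:sub} gives
$d^+(X)\ge d^+(X\cap Z')+d^+(X\cup Z')-\lambda\ge\lambda$ in $D_P$.

\emph{Case 3. There is no such $Z$, and either $|R|\ge3$ or
$d^+(s),d^-(s)>\lambda$.}
Every set $X$ with $R-v\subseteq X\subsetneq V-v$ now has in- and out-degree at
least $\lambda+1$. So Lemma~\ref{lem:split} applies with $R-v$ in place of $R$
and gives a digraph $D'$. The arc $e$ is not incident with $v$. Take an
$(R-v)$-ear $P'$ of $D'$ ending with $e$, as given by induction, and lift it to
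a trail $W$. Let $P$ be the part of $W$ after its last visit to $v$, or all of
$W$ if there is no such visit. Then $P$ is an $R$-ear, $v$ has the same degrees
in $D_P$ as in $D$, and $D'_{P'}$ arises from $D_P$ by further splitting off.
We are done by $(*)$.

\emph{Case 4. $R=\{s,v\}$ and $\min\{d^+(s),d^-(s)\}=\lambda$.}
Add new arcs $sv$ and $vs$ to get a $(\lambda+1)$-arc-strong digraph $\hat D$.
By Lemma~\ref{lem:split}, applied with the set $\{s\}$, a complete splitting at
$v$ turns $\hat D$ into a $(\lambda+1)$-arc-strong digraph $D'$. As in Case~1,
the degrees of $s$ are not changed by this splitting, so the new arc $sv$
corresponds to an arc $f'$ of $D'$. By (b) there is a cycle $P'$ in $D'$,
starting with $f'$ and ending with $e$, whose deletion leaves a
$\lambda$-arc-strong digraph. Its lift $W$ uses the new arc $sv$ but not the
new arc $vs$. Let $P$ be the part of $W$ after its last visit to $v$. Then $P$
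is an $R$-ear of $D$ from $v$ to $s$, and $D_P$ contains $\hat D\sm A(W)$.
Since $v$ has the same degrees in $D_P$ as in $D$, we are done by $(*)$.
\end{proof}

A {\bf cell} is a pair $(C,s)$ with $s\in C\subsetneq V$. Cells are
{\bf disjoint} if their sets are. An {\bf entry path} of $(C,s)$ is a path
which starts outside $C$, has all its other vertices in $C$, and ends at $s$.

\begin{corollary}\label{cor:entry}
Let $\lambda\ge m\ge1$ and let $D$ be $(\lambda+m)$-arc-strong. For any family
of disjoint cells we can choose $m$ entry paths of each cell, all
arc-disjoint, such that splitting off all of them leaves a $\lambda$-arc-strong
digraph.
\end{corollary}

\begin{proof}
We make $m$ passes, indexed by $\kappa=\lambda+m-1,\dots,\lambda$. In each pass
we split off one entry path of each cell and mark the resulting arc. At the
start of pass $\kappa$ the current digraph $G$ is $(\kappa+1)$-arc-strong, and
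we keep it $\kappa$-arc-strong during the pass. Splitting off an entry path of
one cell does not change the degrees of subsets of other cells. So when we come
to $(C,s)$, every non-empty subset of $C$ has both degrees at least $\kappa+1$.

Let $j<m\le\kappa$ be the number of marked arcs entering $s$. Form $G^*$ by
adding a vertex $s^*$, moving the heads of these $j$ arcs to $s^*$, and adding
$\kappa-j$ arcs $ss^*$ and $\kappa+1$ arcs $s^*s$. Let $R=(V\sm C)+s^*$. Then
$(G^*,R)$ is $\kappa$-good. Indeed, the set $V$ splits $R$ and has out-degree
$\kappa$. A set containing $s^*$ but not $s$ has out-degree at least
$\kappa+1$. For any other non-empty proper set $X$, the set $X-s^*$ is a
non-empty proper subset of $V$ and $d^+_{G^*}(X)\ge d^+_G(X-s^*)$.

Apply Theorem~\ref{thm:ear}(a) to an arc $ss^*$. As $d^-(s^*)=\kappa$, the ear
is not a cycle. Without its last arc it is therefore an entry path $P$ of
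$(C,s)$, and it uses no marked arc. Identifying $s^*$ with $s$ shows that $G_P$
is $\kappa$-arc-strong.
\end{proof}

\section{Deleting arcs with many different heads}\label{sec:arcs}

After splitting off, the candidate paths of a cell have become arcs with a
common head. The aim of this section is to choose among them.

\begin{theorem}\label{thm:arcs}
Let $18\le h\le\lambda$ be integers and let $D$ be $\lambda$-arc-strong. Let
$S\subseteq V$, and for each $s\in S$ let $3h$ arcs with head $s$ be marked.
Then there is a set $T$ of at least $|S|/576$ marked arcs with distinct heads
such that $\lambda(D\sm T)\ge\lambda-18\lambda/h$.
\end{theorem}

We first try to choose $T$ greedily. If this stops early, then many vertices of
$S$ turn out to lie along a few long chains of minimum cuts. We divide these
chains into short pieces and delete arcs in each piece. To make up for the
deleted arcs we slightly raise the weights of the others, an idea related to
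the ghost values of \cite{HKZ}.

A {\bf zone} of a $\mu$-arc-strong digraph, where $\mu\ge1$, is a pair $(L,U)$
of vertex sets with $L\subset U$ and $d^+(L)=d^+(U)=\mu$. Its {\bf middle} is
$M=U\sm L$. A set $Z$ is {\bf between} $L$ and $U$ if
$L\subseteq Z\subseteq U$. An arc is {\bf inside} $M$ if both its ends are in
$M$.

\begin{lemma}\label{lem:zone}
Let $(L,U)$ be a zone, with middle $M$, of a $\mu$-arc-strong digraph. Let
$b,h$ be integers with $h\ge18$ and $bh\ge2\mu$, and put $\eta=9/h$. Let
$B\subseteq M$ have size $b$. Suppose that for each $s\in B$ we are given a set
$E_s$ of $h$ arcs with head $s$, all leaving one set of out-degree $\mu$
between $L$ and $U$. Then there is a set $T\subseteq\bigcup E_s$ of at least
$b/72$ arcs inside $M$, with distinct heads, such that the following holds. If
$w$ equals $0$ on $T$, $1/(1-\eta)$ on the other arcs inside $M$, and $1$
elsewhere, then $w^+(Z)\ge\mu$ for every $Z$ between $L$ and $U$.
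\end{lemma}

\begin{proof}
By Menger's theorem there are $\mu$ arc-disjoint paths from $L$ to $V\sm U$
with all internal vertices in $M$. The arcs leaving a set of out-degree $\mu$
between $L$ and $U$ lie on these paths, one on each. So the arcs of each $E_s$
lie on $h$ different paths.

Consider two arcs of $\bigcup E_s$ which lie on the same path with no other
such arc between them. Let $x$ and $y$ be their heads, in this order. We call
the subpath from $x$ to $y$ a segment. Segments are arc-disjoint and lie inside
$M$, and a segment ending at $y$ has its last arc in $E_y$. Let $\Gamma$ be the
undirected multigraph on $B$ with an edge $xy$ for each segment from $x$ to
$y$. It has at least $bh-\mu\ge bh/2$ edges and maximum degree at most $2h$. By
Lemma~\ref{lem:thin} it has an $\eta$-thin set of at least $b/4$ edges. Each
vertex meets at most $2h\eta=18$ of these. So among them is a set $\Phi$ of at
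least $b/72$ segments with distinct last vertices. Let $T$ consist of the last
arcs of these segments.

Let $Z$ be between $L$ and $U$. Each of the $\mu$ paths leaves $Z$ once more
than it enters $Z$. Define the gain of a segment to be the number of its arcs
entering $Z$, plus the sum of $w(a)-1$ over its arcs $a$ leaving $Z$. Arcs in
no segment have weight at least $1$, so $w^+(Z)-\mu$ is at least the total
gain.

A segment with both ends on the same side of $Z$ has non-negative gain, because
if its last arc leaves $Z$ then it also enters $Z$. A segment with ends on
different sides has gain at least $-1$. If it is not in $\Phi$, then its gain
is at least $\theta=\eta/(1-\eta)$, as $\theta\le1$. Let $\gamma$ be the number
of segments with ends on different sides. At most $\eta\gamma$ of them are in
$\Phi$, so the total gain is at least $\theta(1-\eta)\gamma-\eta\gamma=0$.
\end{proof}

The next lemma shows that the losses in different zones do not add up.

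\begin{lemma}\label{lem:glue}
Let $(L_i,U_i)$, $i\in[p]$, be zones of a $\mu$-arc-strong digraph, with
middles $M_i$. Suppose that for $i\ne j$ we have $M_j\subseteq L_i$ or
$M_j\cap U_i=\emptyset$, and that some vertex $r$ lies in no $U_i$ or in every
$L_i$. Let $w$ be non-negative arc weights such that
\begin{description}
\item[(i)] arcs inside no $M_i$ have weight $1$, and at most $b$ arcs inside
each $M_i$ have weight less than $1$;
\item[(ii)] $w^+(Z)\ge\mu$ whenever $Z$ is between some $L_i$ and $U_i$;
\item[(iii)] $w^+(Z),w^-(Z)\ge\mu$ whenever $Z$ is a non-empty subset of some
$M_i$.
\end{description}
Then $w^+(Z)\ge\mu-b$ for every non-empty proper subset $Z$ of $V$.
\end{lemma}

\begin{proof}
By reversing all arcs and replacing each $(L_i,U_i)$ by $(V\sm U_i,V\sm L_i)$
if necessary, we may assume that $r$ lies in no $U_i$. Sets between $L_i$ and
$U_i$, and subsets of $M_i$, split no $M_j$ with $j\ne i$. The sets $L_i$ and
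$U_i$ split no middle at all.

Let $w_i$ agree with $w$ inside $M_1,\dots,M_i$ and equal $1$ elsewhere. We
show by induction on $i$ that $w_i^+(Z)\ge\mu$ for every non-empty
$Z\subseteq V-r$. This is clear for $i=0$. For $i\ge1$ it follows from the
induction hypothesis if $Z$ does not split $M_i$. Suppose that $Z$ splits
$M_i$, and put $Z'=Z\cap U_i$. Since $w_i^+(U_i)=\mu\le w_i^+(Z\cup U_i)$,
equation \eqref{eq:sub} gives $w_i^+(Z)\ge w_i^+(Z')$. If
$Z'\cap L_i=\emptyset$, we are done by (iii). Otherwise
$w_i^+(L_i)=\mu\le w_i^+(Z'\cap L_i)$, so \eqref{eq:sub} and (ii) give
$w_i^+(Z')\ge w_i^+(Z'\cup L_i)\ge\mu$.

It remains to bound $w^-(X)$ for non-empty $X\subseteq V-r$. Choose such an $X$
with $w^-(X)$ minimum and, subject to this, with $|X|$ minimum. Let $Y$ be one
of the sets $L_i,U_i$. If $X\cap Y$, $X\sm Y$ and $Y\sm X$ are all non-empty,
then \eqref{eq:pos} and $w^+(Y\sm X)\ge\mu=w^+(Y)$ give
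$w^-(X\sm Y)\le w^-(X)$, a contradiction. So $X$ and $Y$ are disjoint or
nested. Consequently, if $X$ splits $M_i$, then $X$ is between $L_i$ and $U_i$
or is a subset of $M_i$. Hence $X$ splits at most one middle, and (i) gives
$w^-(X)\ge d^-(X)-b\ge\mu-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
Put $b=\lceil2\lambda/h\rceil\le3\lambda/h$, $\mu=\lambda-2b\ge1$ and
$\eta=9/h$. Let $F$ be a maximal set of marked arcs with distinct heads such
that $G=D\sm F$ is $\mu$-arc-strong, and put $f=|F|$. If $f\ge|S|/24$ we take
$T=F$, so assume that $f<|S|/24$.

Call $Y$ tight if $d^+_G(Y)=\mu$. At least $2b$ arcs of $F$ leave each tight
set. So Lemma~\ref{lem:chains} applies to $G$ with $\nu=f/(2b)$ and any vertex
$r$. It gives families $\mathcal L_0$ and $\mathcal L_1$, each made of at most
$f/b$ chains. Call an arc of $G$ special if it leaves the largest member of one
of these chains. There are at most $2f\mu/b\le fh$ special arcs. Hence at least
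$|S|-2f$ vertices $s\in S$ are not heads of arcs of $F$ and are entered by at
least $2h$ marked arcs that are not special.

Fix such a vertex $s$. By the maximality of $F$, each of these $2h$ arcs leaves
a tight set. So for some $i\in\{0,1\}$ there is a set $E_s$ of $h$ of them,
each of which leaves a member of $\mathcal L_i$. If a non-special arc leaves a
member of a chain, then its head lies in the shell of that chain. Shells in
$\mathcal L_i$ are disjoint, so the same chain serves for all arcs of $E_s$.
They therefore all leave $Y(s)$, the largest member of this chain that avoids
$s$. Fix a value of $i$ which occurs for a set $S'$ of at least $|S|/2-f$
vertices. From now on we only use $\mathcal L_i$.

Let $Y_1\subset\dots\subset Y_q$ be one of its chains. Each set $Y_{j+1}\sm Y_j$
contains at most $\mu/h\le b$ vertices of $S'$, since each of them receives $h$
of the arcs leaving $Y_j$. Going up the chain, we can thus form consecutive
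zones $(Y_1,Y_{j_1}),(Y_{j_1},Y_{j_2}),\dots$ of $G$ whose middles contain
between $b$ and $2b$ vertices of $S'$ each, leaving fewer than $b$ vertices of
$S'$ in the rest of the shell. Doing this for all chains gives at least
$(|S|/2-2f)/(2b)$ zones with disjoint middles. Discard each zone whose middle
is incident with more than $b$ arcs of $F$. At most $2f/b$ zones are discarded,
so at least
\[\frac{|S|-12f}{4b}\ge\frac{|S|}{8b}\]
remain. In each remaining zone apply Lemma~\ref{lem:zone} to $b$ vertices of
$S'$. Let $T$ be the union of the resulting sets. Its arcs have distinct heads
and $|T|\ge|S|/576$.

Define $w$ on $A(G)$ to be $0$ on $T$, $1/(1-\eta)$ on the other arcs inside
the remaining middles, and $1$ elsewhere. We check the hypotheses of
Lemma~\ref{lem:glue}. The zones are placed as required, by their construction
and Lemma~\ref{lem:chains}(b). Condition (i) is clear. Condition (ii) follows
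from Lemma~\ref{lem:zone}, because a set between the two members of a zone
splits no other middle. A non-empty subset of a remaining middle has both
degrees at least $\lambda-b=\mu+b$ in $G$, and this gives (iii). Therefore
every non-empty proper subset $Z$ of $V$ satisfies
\[d^+_{D\sm T}(Z)\ge(1-\eta)w^+(Z)\ge(1-\eta)(\lambda-3b)
\ge\lambda-18\lambda/h.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The two previous sections combine to give one round of the construction.

\begin{lemma}\label{lem:round}
Let $k\ge1$ and let $p$ disjoint cells of a $k$-arc-strong digraph be given.
Then we can choose one entry path for each of at least $p/576$ of the cells,
such that deleting the arcs of all these paths leaves arc-connectivity at least
$k-22\sqrt k$.
\end{lemma}

\begin{proof}
If $k\le22^2$, any entry paths will do. Otherwise put $h=\lceil\sqrt k\rceil$
and $\lambda=k-3h$, so that $h\ge18$ and $\lambda\ge3h$. By
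Corollary~\ref{cor:entry} we can split off $3h$ entry paths of each cell and
keep arc-connectivity $\lambda$. Mark the resulting arcs and delete the set $T$
given by Theorem~\ref{thm:arcs}. Then replace the other marked arcs by their
paths, which decreases no cut. The result is the original digraph without the
paths corresponding to $T$. Its arc-connectivity is at least
$k-3h-18k/h\ge k-22\sqrt k$.
\end{proof}

The independence number enters only through the following simple fact. A
similar estimate is used in \cite{ZBG}.

\begin{lemma}\label{lem:alpha}
If $G$ is a union of at most $2k$ in- or out-branchings of $D$, then
$\alpha(D\sm A(G))\le4k\alpha(D)$.
\end{lemma}

\begin{proof}
The underlying graph of $G$ is a union of at most $2k$ forests, so it has a
proper colouring with $4k$ colours. An independent set of $D\sm A(G)$ meets
each colour class in an independent set of $D$.
\end{proof}

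\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k>c\sqrt k\ln N$, as otherwise $H=D$ will do. Fix a vertex
$r$. By Theorem~\ref{thm:edmonds}, $D$ has $k$ arc-disjoint out-branchings
rooted at $r$, and also $k$ arc-disjoint in-branchings rooted at $r$. Let $G$
be the union of these $2k$ branchings and let $H=D\sm A(G)$. Then $G$ is
$k$-arc-strong, and $\alpha(H)\le N$ by Lemma~\ref{lem:alpha}. In particular
$H$ has at most $N$ initial and at most $N$ terminal strong components, and
this remains true when arcs are added to $H$.

We now move arcs from $G$ to $H$ in rounds. We maintain a set $S\subseteq V-r$
such that every vertex can be reached from $S+r$ in $H$. Initially we can take
$|S|\le N$. While $S\ne\emptyset$, partition $V$ into sets $C_s$, $s\in S+r$,
such that $s\in C_s$ and $s$ reaches all of $C_s$ in $H$. Apply
Lemma~\ref{lem:round} to $G$ and the cells $(C_s,s)$, $s\in S$, and move the
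chosen entry paths to $H$. Our lower bound on $\lambda(G)$ drops by at most
$22\sqrt k$.

Let $S'\subseteq S$ be the set of last vertices of these paths. Each $s\in S'$
can now be reached in $H$ from some $\pi(s)\in(S+r)-s$. Choose one vertex from
each cycle of the map $\pi$, and remove all other vertices of $S'$ from $S$.
Every vertex can still be reached from $S+r$. The cycles of $\pi$ are disjoint
and have length at least two, so we have removed at least
$|S'|/2\ge|S|/1152$ vertices.

After at most $1152\ln N+1$ rounds $S$ is empty, and $r$ reaches every vertex
in $H$. Repeating the procedure with all arcs reversed makes $r$ reachable from
every vertex. Then $H$ is strong. As $N\ge2$, the total loss is at most
\[2(1152\ln N+1)\cdot22\sqrt k\le c\sqrt k\ln N<k .\]
In particular $G$ stays strong, so each application of Lemma~\ref{lem:round} is
justified. At the end $G=D\sm A(H)$ has the required arc-connectivity. Finally,
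since $H$ is strong, it contains an out-branching with any given root.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Note that $t<k$. Apply Theorem~\ref{thm:main} $t$ times. Each time delete only
the union of an in-branching and an out-branching of $H$ with a common root,
which is a strong spanning subdigraph. By Lemma~\ref{lem:alpha} the
independence number never exceeds $4k\alpha(D)$. So each step costs at most
$c\sqrt k\ln(16k^2\alpha(D))\le2c\sqrt k\ln(4k\alpha(D))$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

The loss in Lemma~\ref{lem:round} depends on $k$ alone. The factor $\ln N$ in
Theorem~\ref{thm:main} only counts the rounds, and we know of no example which
requires it.

\begin{conjecture}\label{conj:new}
There is a function $g(k)=o(k)$ such that every $k$-arc-strong digraph $D$ has
a strong spanning subdigraph $H$ with $\lambda(D\sm A(H))\ge k-g(k)$.
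\end{conjecture}

For spanning trees in undirected graphs, the strong thin tree theorem
\cite{openai} gives a bounded loss. By Proposition~\ref{prop:nothin}, a
positive answer to the next question would need a different explanation.

\begin{question}
Can $g$ in Conjecture~\ref{conj:new} be taken to be constant?
\end{question}

In Corollary~\ref{cor:many} almost all of the connectivity goes to one part.
Bang-Jensen and Yeo \cite{BY} asked for an even division in undirected graphs,
and the same can be asked for digraphs.

\begin{question}
Does every $k$-arc-strong digraph have two arc-disjoint spanning subdigraphs of
arc-connectivity $k/2-o(k)$? Is this true at least when $k$ exceeds a suitable
power of $\log n$?
\end{question}

Our proof relies on splitting off, and so it says nothing about
vertex-connectivity.

\begin{question}
Is there a function $f$ such that every $f(k)$-strong digraph $D$ has an
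out-branching $B^+$ for which $D\sm A(B^+)$ is $k$-strong?
\end{question}

\end{document}
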